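\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Nm}{\mathcal N_\mu}
\newcommand{\CK}{\mathfrak C}
\newcommand{\dd}{\mathsf d}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title[Minimizing movements for volume-preserving flows]{Minimizing movements for volume-preserving anisotropic flows in every dimension}
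\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimizing movements; anisotropic mean curvature flow; Mullins--Sekerka flow; surface diffusion; error estimates.}
\subjclass[2020]{53E10; 53E40; 49Q20; 65M15.}

\begin{abstract}
We prove that the minimizing movements scheme of Kubin, La Manna and Pasqualetto converges, in every dimension and for $C^{2,\alpha}$ initial data, to the classical volume-preserving anisotropic mean curvature flow for as long as the latter exists. The discrete flow is unique, and the error is of the order of the time step, which is optimal. We also prove convergence of the corresponding schemes for the anisotropic Mullins--Sekerka and surface diffusion flows in every dimension. An example shows that the localization constraint in the scheme cannot be dropped. For the volume-preserving Almgren--Taylor--Wang scheme, which has no such constraint, we prove convergence with a rate for $C^{1,\alpha}$ initial data.
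\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimizing movements approximate a geometric gradient flow by a sequence of variational problems. For mean curvature flow the method goes back to Almgren, Taylor and Wang \cite{ATW} and to Luckhaus and Sturzenhecker \cite{LS}, and for surface diffusion to Cahn and Taylor \cite{CT}. A basic test for such an algorithm is consistency: it should reproduce the classical solution for as long as that solution exists. In this paper we prove consistency, with error estimates, for several flows that preserve volume and have no comparison principle.

Our main example is the volume-preserving anisotropic mean curvature flow of bounded sets $E_t\subset\R^n$, $n\ge2$:
\begin{equation}\label{flow}
V_t=-\kappa^\varphi_{E_t}+\fint_{\pa E_t}\kappa^\varphi_{E_t}\quad\text{on }\pa E_t .
\end{equation}
Here $V_t$ is the outer normal velocity, $\varphi$ is a smooth uniformly elliptic norm, and $\kappa^\varphi$ is the first variation of the anisotropic perimeter $P_\varphi$. We refer to \cite{ES} for classical solutions and to \cite{La} for weak-strong uniqueness, both in the isotropic case.

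The Almgren--Taylor--Wang scheme for \eqref{flow}, with time step $h$, passes from a set $E$ to a minimizer of
\begin{equation}\label{atw}
\mathcal G_h(F,E):=P_\varphi(F)+\frac1h\int_Fd_E\,dx,
\end{equation}
where $d_E$ is the signed distance. One either imposes $|F|=|E_0|$ or adds the penalty $h^{-1/2}\big||F|-|E_0|\big|$. The resulting flat flows were constructed in \cite{MSS} and, with anisotropy, in \cite{KK}. Julin and Niinikoski \cite{JN} proved consistency in the isotropic case, in all dimensions and for $C^{1,1}$ data. Kim \cite{Kim} recently proved a consistency theorem for crystalline anisotropies in the plane.

For smooth anisotropies, the only consistency theorem we know is that of Kubin, La Manna and Pasqualetto \cite{KLP}. It concerns a different algorithm, in which one minimizes
\begin{equation}\label{klp}
P_\varphi(F)+\frac{\dd(F;E)^2}{2h},\qquad
\dd(F;E)=\sup_{\|f\|\le1}\int_{\R^n}(f\circ\pi_{\pa E})(\chi_F-\chi_E)\,dx .
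\end{equation}
Here $\pi_{\pa E}$ is the projection onto $\pa E$ and $\|\cdot\|$ is the norm of $L^2(\pa E)$. The competitors have the volume of $E$ and differ from $E$ only within distance $\delta$ of $\pa E$. The main theorem of \cite{KLP} says that, for $n=2$, $E_0$ of class $C^4$ and $\delta$ small, the scheme converges to the classical solution on compact subintervals of its interval of existence. No rate is given.

With the $H^1$ seminorm in place of the $L^2$ norm, \eqref{klp} is the Cahn--Taylor scheme for surface diffusion. Cicalese, Fusco, Julin and Kubin \cite{CFJK} proved its consistency in the isotropic case, for $n\le3$ and $C^5$ data. A planar anisotropic model with elasticity is treated in \cite{Kub}. It is conjectured in \cite{KLP} that test functions in $H^{1/2}$ lead to the Mullins--Sekerka flow.

Our results are the following. The first three hold for every $n\ge2$ and every smooth uniformly elliptic $\varphi$, with $0<\beta<\alpha<1$.
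\begin{enumerate}
\item For $E_0$ of class $C^{2,\alpha}$ and small $\delta$ and $h$, each step of the scheme \eqref{klp} has a unique minimizer. The scheme converges in $C^{2,\beta}$ to the classical solution of \eqref{flow}, on every compact interval on which the latter exists. The error is $O(h)$ in the Hausdorff distance, and $O(h)$ in every $C^j$ if the solution is smooth (Theorems \ref{main}, \ref{exist} and \ref{haus}).
\item The $H^{1/2}$ and $H^1$ versions converge to the anisotropic Mullins--Sekerka and surface diffusion flows, for data of class $C^{3,\alpha}$ and $C^{4,\alpha}$ respectively. The minimizers are again unique, and the error is $O(h)$ for smooth solutions (Theorems \ref{main} and \ref{exist}). This proves the conjecture in \cite{KLP}, the $H^{1/2}$ seminorm being the one given by harmonic extension.
\item Both versions of the scheme \eqref{atw} converge to the classical solution of \eqref{flow}. The Hausdorff error is $O(h^{(1+\alpha)/2})$ for $C^{1,\alpha}$ data and $O(h)$ for $C^{2,\alpha}$ data (Theorem \ref{haus}).
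\item The order $h$ in (1) is optimal, and (1) is false without the localization constraint, even for the Euclidean perimeter in the plane (Propositions \ref{sharp} and \ref{counter}).
\end{enumerate}

The proofs in \cite{CFJK,JN,KLP} start from a minimizer and establish its regularity. For (1) and (2) we go in the opposite direction. We solve all the Euler--Lagrange equations near the classical solution by one fixed point argument, and then show that a regular critical point is the only minimizer. No regularity theory for almost minimizers is used, which is why the dimension plays no role. The fixed point argument rests on maximal regularity for the implicit Euler method, a tool from numerical analysis \cite{AS,GOPT}. The minimality argument uses a tilt excess, as in the calibration method of \cite{FHLS,La}.

For (3) we trap the discrete boundary between two parallel surfaces of the classical one. The Lagrange multiplier affects the position of this layer but cancels from the estimate of its width. Comparison with parallel sets is classical, see \cite{ATW,JN}, and competitors that transfer volume between barriers also appear in \cite{Kim}.

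\section{Notation and preliminary results}

Throughout, $n\ge2$, $r\in\{0,1,2\}$, $m:=r+2$, and $\beta>0$ is not an integer. The index $r$ selects the flow. Constants may depend on $n$, $\beta$, $\varphi$ and the reference surface $\Sigma$ without mention, but never on $h$. Integrals over hypersurfaces are taken with respect to $\Ha^{n-1}$.

\subsection{H\"older spaces}
For $\gamma\ge0$ we write $\|\cdot\|_\gamma$ for the norm of $C^\gamma:=C^{\lfloor\gamma\rfloor,\gamma-\lfloor\gamma\rfloor}$. We use the standard inequalities (see \cite[Appendix A]{Ho})
\begin{equation}\label{tame}
\begin{gathered}
\|f\|_{(1-\vartheta)\gamma_0+\vartheta\gamma_1}\le C\|f\|_{\gamma_0}^{1-\vartheta}\|f\|_{\gamma_1}^{\vartheta},\qquad
\|fg\|_\gamma\le C(\|f\|_0\|g\|_\gamma+\|f\|_\gamma\|g\|_0),\\
\|\Phi(f)\|_\gamma\le C(\Phi,\|f\|_0)(1+\|f\|_\gamma)\quad\text{for smooth }\Phi .
\end{gathered}
\end{equation}
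On a compact manifold, and for noninteger $\gamma$, a closed ball of $C^\gamma$ is compact for uniform convergence. On such a ball, uniform convergence implies convergence in $C^{\gamma'}$ for all $\gamma'<\gamma$.

\subsection{Sets and anisotropic perimeter}
We fix a norm $\varphi\in C^\infty(\R^n\setminus\{0\})$ such that $\nabla^2\varphi(\nu)$ is positive definite on $\nu^\perp$ for all $\nu\ne0$. By Taylor's formula and compactness,
\begin{equation}\label{ell}
\varphi(v)-\nabla\varphi(w)\cdot v\ge c|v-w|^2\qquad\text{if }|v|=|w|=1 .
\end{equation}
For sets of finite perimeter and $BV$ functions we refer to \cite{AFP}. We set $P_\varphi(F)=\int_{\pa^*F}\varphi(\nu_F)$ and choose representatives with $\pa F=\overline{\pa^*F}$. The signed distance $d_E$ is negative inside $E$. If $E$ is of class $C^2$, then $B_E=\nabla_\tau\nu_E$ and $\kappa_E^\varphi=\Div_\tau\nabla\varphi(\nu_E)=\nabla^2\varphi(\nu_E):B_E$.

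Let $\Sigma\subset\R^n$ be a smooth compact hypersurface without boundary, possibly disconnected. For $\gamma,K\ge1$ let
\[
\CK^\gamma_K:=\big\{\theta:\Sigma\to\R^n:\ \|\theta\|_\gamma\le K,\ |\theta(x)-\theta(y)|\ge|x-y|/K\ \text{ for all }x,y\big\}.
\]
Each $\theta\in\CK^1_K$ is an embedding, and its small $C^1$ perturbations belong to $\CK^1_{2K}$. Its image is the boundary of a unique bounded open set $E=E[\theta]$ of class $C^1$. We put $\nu[\theta]=\nu_E\circ\theta$ and, if $\theta\in C^2$, $H[\theta]=\kappa^\varphi_E\circ\theta$. If $\tau^i$ is the tangent basis dual to $\pa_i\theta$, then
\begin{equation}\label{H}
H[\theta]=-a^{ij}[\theta]\,\nabla^2_{ij}\theta\cdot\nu[\theta],\qquad a^{ij}[\theta]=\nabla^2\varphi(\nu[\theta])\tau^i\cdot\tau^j .
\end{equation}
Both $\nu[\theta]$ and the positive definite tensor $a[\theta]$ are smooth functions of $\nabla\theta$.

Taylor's formula gives $|(\theta(x)-\theta(y))\cdot\nu[\theta](y)|\le C(K)\|\theta\|_2|\theta(x)-\theta(y)|^2$ for $\theta\in\CK_K^1\cap C^2$. Hence
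\begin{equation}\label{ubc}
E[\theta]\text{ satisfies the interior and exterior ball conditions with radius }c(K)/\|\theta\|_2 .
\end{equation}
In particular, if $\theta\in\CK^\gamma_K$ with $\gamma\ge2$, there is $\sigma=\sigma(K)>0$ such that $\sigma|B_E|\le1/2$ and $(y,s)\mapsto y+s\nu_E(y)$ is a diffeomorphism of $\pa E\times(-\sigma,\sigma)$ onto $\{|d_E|<\sigma\}$. On this set $\|d_E\|_\gamma\le C(K)$ and $\pi_{\pa E}=\mathrm{id}-d_E\nabla d_E$.

\subsection{The three distances and the three flows}
For $f\in C^1(\pa E)$ let $U_f$ be the minimizer of the Dirichlet integral among the functions in $H^1_{\rm loc}(\R^n)$ with trace $f$ on $\pa E$. We define a quadratic form $q_E$ and an operator $\A_E$ by
\[
\begin{array}{lll}
r=0:\quad& q_E(f)=\int_{\pa E}\big|f-\fint_{\pa E}f\big|^2,\quad&\A_Ef=f-\fint_{\pa E}f,\\[4pt]
r=1:& q_E(f)=\int_{\R^n}|\nabla U_f|^2,&\A_Ef=\pa_{\nu_E}U_f^{\rm in}-\pa_{\nu_E}U_f^{\rm out},\\[4pt]
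r=2:& q_E(f)=\int_{\pa E}|\nabla_\tau f|^2,&\A_Ef=-\Delta_{\pa E}f .
\end{array}
\]
The associated bilinear form is $q_E(f,g)=\int_{\pa E}g\,\A_Ef$ for $f\in C^{r+\beta}$ and $g\in C^1$. If $E=E[\theta]$ with $\theta\in\CK_K^2$, then $q_E(f)\le C(K)\|f\|_1^2$. We set
\begin{gather*}
\|\xi\|_*:=\sup\Big\{\int_{\pa E}f\xi:\ f\in C^1(\pa E),\ q_E(f)\le1\Big\},\\
\dd_r(F;E):=\sup\Big\{\int_{\R^n}(f\circ\pi_{\pa E})(\chi_F-\chi_E):\ f\in C^1(\pa E),\ q_E(f)\le1\Big\}.
\end{gather*}
If $F\Delta E\subset\{|d_E|<\sigma\}$, a change of variables gives $\dd_r(F;E)=\|\xi_{F,E}\|_*$, where
\[
\xi_{F,E}(y):=\int_{-\sigma}^\sigma(\chi_F-\chi_E)(y+s\nu_E(y))\det(I+sB_E(y))\,ds .
\]
Since $q_E$ vanishes on constants, $\dd_r(F;E)=\infty$ unless $|F|=|E|$. For sets of equal volume, $\dd_0$ is the distance of \cite{KLP} and $\dd_2$ is that of \cite{CT,CFJK}. The corresponding flow is
\begin{equation}\label{flowr}
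V_t=-\A_{E_t}\kappa^\varphi_{E_t}\quad\text{on }\pa E_t .
\end{equation}
It is \eqref{flow} for $r=0$, the two-phase anisotropic Mullins--Sekerka flow in $\R^n$ for $r=1$, and anisotropic surface diffusion for $r=2$. We write $\A[\theta]f:=\big(\A_{E[\theta]}(f\circ\theta^{-1})\big)\circ\theta$.

\begin{definition}\label{classical}
A \emph{classical solution of class $C^{m+\beta}$} of \eqref{flowr} on $[0,T]$ is a family $E_t=E[X_t]$, where $X_t:\Sigma\to\R^n$ are embeddings with
\begin{equation}\label{path}
X\in C([0,T];C^{m+\beta})\cap C^1([0,T];C^\beta)
\end{equation}
and $\dot X_t\cdot\nu[X_t]=-\A[X_t]H[X_t]$.
\end{definition}

The planar solutions in \cite{KLP} have height functions in $L^\infty(H^3)\cap{\rm Lip}(L^\infty)$. By interpolation and the equation, they are of class $C^{2+\beta}$ for $\beta<1/2$.

\begin{lemma}\label{op}
Let $\theta\in\CK_K^{m-1+\beta}$. Then $\A[\theta]:C^{r+\beta}\to C^\beta$ is a Fredholm operator of index zero and of norm at most $C(K)$. If $\eps:=\|\theta'-\theta\|_{m-1+\beta}$ is small in terms of $K$, then
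\[
\|(\A[\theta']-\A[\theta])f\|_\beta\le C(K)\,\eps\,\|f\|_{r+\beta}.
\]
\end{lemma}

\begin{proof}
For $r=0,2$ the estimates follow from the expression of the operator in coordinates, and the Fredholm property is classical. Let $r=1$, and let $U,U'$ be the extensions of $f\circ\theta^{-1}$ and $f\circ\theta'^{-1}$. Truncation gives $|U|,|U'|\le\|f\|_0$. By the Schauder estimates, their $C^{1+\beta}$ norms on either side of the respective surfaces are at most $C\|f\|_{1+\beta}$. This bounds $\A[\theta]$.

Using the projection and a cutoff, extend $\theta'\circ\theta^{-1}$ to a diffeomorphism $\Phi$ of $\R^n$ with $\|\Phi-\mathrm{id}\|_{1+\beta}\le C\eps$, equal to the identity away from $\theta(\Sigma)$. Then $\tilde U=U'\circ\Phi$ minimizes $\int M\nabla\tilde U\cdot\nabla\tilde U$ for its trace, where $M-I$ has compact support and $\|M-I\|_\beta\le C\eps$. The function $Z=\tilde U-U$ vanishes on $\theta(\Sigma)$ and solves $\Delta Z=\Div((I-M)\nabla\tilde U)$ elsewhere. Using $Z$ as a variation in both minimum problems gives $\|\nabla Z\|_{L^2}\le C\eps\|f\|_{1+\beta}$. The Poincar\'e and Schauder inequalities then give the same bound for $\|Z\|_{1+\beta}$ near $\theta(\Sigma)$, on either side. This proves the second estimate.

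The kernel of $\A[\theta]$ consists of the constants, and its range consists of functions with zero integral on $\theta(\Sigma)$. Every such function of class $C^\beta$ is attained, because its single layer potential has finite energy and is of class $C^{1+\beta}$ on either side. So the index is zero.
\end{proof}

\section{First properties of the scheme}

\subsection{The discrete flow}
We set $t_k=kh$ and
\[
\mathcal F_h(F,E):=P_\varphi(F)+\frac{\dd_r(F;E)^2}{2h},\qquad
\mathcal B_\delta(E):=\big\{F:\ P_\varphi(F)<\infty,\ F\Delta E\subset\{|d_E|\le\delta\}\big\}.
\]

\begin{definition}[see \cite{CFJK,KLP}]
An \emph{approximate constrained flat flow} starting from $E_0$ is a family $E^{h,\delta}_t$, constant on each interval $[t_k,t_{k+1})$, such that $E_0^{h,\delta}=E_0$ and $E^{h,\delta}_{t_k}$ minimizes $\mathcal F_h(\cdot,E^{h,\delta}_{t_{k-1}})$ in $\mathcal B_\delta(E^{h,\delta}_{t_{k-1}})$.
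\end{definition}

Suppose that $\pa G$ is a normal graph over $\pa E$, that is, $\pa G=\Psi(\pa E)$ with $\Psi=\mathrm{id}+\psi\nu_E$ and $\psi\in C^1(\pa E)$. The Euler--Lagrange equation of $\mathcal F_h(\cdot,E)$ at $G$ is
\begin{equation}\label{EL}
\xi_{G,E}=-h\,\A_E(\kappa_G^\varphi\circ\Psi)\quad\text{on }\pa E .
\end{equation}
We shall only need that this condition is sufficient for minimality.

\subsection{Regular critical points are the only minimizers}

\begin{proposition}\label{min}
For every $K$ there are $\delta_0,h_0>0$ with the following property. Let $\delta\le\delta_0$ and $h\le h_0$, and let $E$ and $G$ have parametrizations in $\CK_K^{m+\beta}$. Assume that $\pa G$ is a normal graph over $\pa E$ with $|\psi|\le\delta$ and $|\nabla_\tau\psi|\le1$, and that \eqref{EL} holds. Then $G$ is the unique minimizer of $\mathcal F_h(\cdot,E)$ in $\mathcal B_\delta(E)$.
\end{proposition}

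\begin{proof}
The constants in this proof depend only on $K$. Let $F\in\mathcal B_\delta(E)$ have finite energy. Put $\Gamma=\pa E$, $\hat\kappa=\kappa_G^\varphi\circ\Psi$ and $\zeta=\xi_{F,E}-\xi_{G,E}$. We have $\frac12\|\xi\|_*^2=\sup_f\big(\int_\Gamma f\xi-\frac12q_E(f)\big)$. Substituting $f=-h\hat\kappa+g$ (for $r=0$, by density) and using \eqref{EL}, we obtain
\begin{equation}\label{expand}
\mathcal F_h(F,E)-\mathcal F_h(G,E)=P_\varphi(F)-P_\varphi(G)-\int_\Gamma\hat\kappa\,\zeta+\frac{\|\zeta\|_*^2}{2h}.
\end{equation}

\noindent\textit{Step 1: Flattening $\pa G$.}
Assume $4\delta<\sigma$. On the cylinder $\Gamma\times(-3\delta,3\delta)$, with the product metric, consider the $C^1$ diffeomorphism
\[
\Xi(y,t)=y+(\psi(y)+t)\nu_E(y).
\]
Its Jacobian is $J(y,t)=\det(I+(\psi+t)B_E)$, and we write $J_0=J(\cdot,0)$. Note that $\Xi^{-1}(G)=\{t<0\}$. Let $S\subset\{|t|\le2\delta\}$ be the reduced boundary of $\tilde F=\Xi^{-1}(F)$, let $\nn=(\nn',\nn_t)$ be its normal, and let $\ee=(0,1)$. Define
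\[
\chi=\chi_{\tilde F}-\chi_{\{t<0\}},\qquad w(y)=\int\chi(y,t)\,dt,\qquad
\M=\iint t\chi=\iint|t||\chi|,\qquad \Ex=\int_S(1-\nn_t).
\]
Then $2\Ex=\int_S|\nn-\ee|^2$, $|w|\le2\delta$ and $\M\le C\delta^2$. Since $\zeta=\int\chi J\,dt$,
\begin{equation}\label{zw}
\|\zeta-J_0w\|_{L^1(\Gamma)}\le C\M .
\end{equation}
If $\phi$ and $\pa_t\phi$ are continuous and $Y=Y(y)$ is a $C^1$ tangent field on $\Gamma$, the divergence theorem gives
\begin{equation}\label{div}
\int_S\phi\,\nn_t=\int_\Gamma\phi(\cdot,0)+\iint\chi\,\pa_t\phi,\qquad
\int_SY\cdot\nn'=\int_\Gamma w\Div_\tau Y .
\end{equation}
Thus $w\in BV(\Gamma)$, and the vector measure $(-Dw,\Ha^{n-1})$ on $\Gamma$ is the projection of the measure $\nn\,\Ha^{n-1}$ on $S$. Its total variation is therefore at most $\Ha^{n-1}(S)=\Ha^{n-1}(\Gamma)+\Ex$. In other words,
\begin{equation}\label{muw}
\mu_w(\Gamma)\le\Ex,\qquad\text{where }\mu_w:=\big(\sqrt{1+|\nabla w|^2}-1\big)\Ha^{n-1}+|D^sw| .
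\end{equation}

\noindent\textit{Step 2: A lower bound for the perimeter.}
We have $P_\varphi(F)=\int_S\Phi(y,t,\nn)$, where
\[
\Phi(y,t,\nn)=\varphi\big(\operatorname{cof}D\Xi(y,t)\,\nn\big).
\]
The matrix $D\Xi$ is continuous in $y$ and affine in $t$, and $D\Xi$, $\pa_tD\Xi$ and $(D\Xi)^{-1}$ are bounded. Put
\[
a_0=\Phi(y,0,\ee),\qquad a_1=\pa_t\Phi(y,0,\ee),\qquad Z=\nabla_{\nn'}\Phi(y,0,\ee).
\]
For unit vectors $\nn$, inequality \eqref{ell} gives $\Phi(y,0,\nn)\ge a_0\nn_t+Z\cdot\nn'+2c|\nn-\ee|^2$. Also $|\pa_t\Phi(y,0,\nn)-a_1\nn_t|\le C|\nn-\ee|$. Expanding in $t$ and using Young's inequality, we get
\[
\Phi(y,t,\nn)\ge(a_0+ta_1)\nn_t+Z\cdot\nn'+c|\nn-\ee|^2-Ct^2 .
\]
We integrate over $S$. By \eqref{div},
\[
P_\varphi(F)\ge P_\varphi(G)+\int_\Gamma a_1w-\int_\Gamma Z\cdot dDw+2c\,\Ex-C\int_St^2,
\qquad \int_St^2\le2\M+4\delta^2\Ex .
\]
For $v\in C^1(\Gamma)$, the first variation of $P_\varphi$ along the graphs of $\psi+\eps v$ is
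\[
\int_\Gamma(a_1v-Z\cdot\nabla v)=\int_\Gamma\hat\kappa J_0v .
\]
Since $Z$ is continuous, this identity extends to $v=w$ by weak-$*$ approximation in $BV$. Together with \eqref{expand} and \eqref{zw}, it yields, for small $\delta$,
\begin{equation}\label{lower}
\mathcal F_h(F,E)-\mathcal F_h(G,E)\ge c\,\Ex-C_1\M+\frac{\|\zeta\|_*^2}{2h}.
\end{equation}

\noindent\textit{Step 3: An interpolation inequality.}
We claim that for every $\eps>0$, if $\delta$ is small in terms of $\eps$ and $K$, then
\begin{equation}\label{interp}
\M\le\eps\,\Ex+C_\eps\|\zeta\|_*^2 .
\end{equation}
For almost every $y$, the vertical slice of $\tilde F$ has an odd number $2j(y)+1$ of boundary points. By the area formula, $\int_\Gamma2j=\int_S(|\nn_t|-\nn_t)\le\Ex$. The integral $\int|t||\chi|\,dt$ equals $w^2/2$ where $j=0$, and is at most $4\delta^2$ elsewhere. Hence
\begin{equation}\label{Mw}
\M\le\frac12\int_\Gamma w^2+2\delta^2\Ex .
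\end{equation}
Let $\ell\ge\delta$ be small. Cover $\Gamma$, with bounded overlap, by the images $B$ of balls of radius $\ell$ in $\Sigma$, and let $w_B$ be a median of $w$ in $B$. The function $(w-w_B)|w-w_B|$ has median zero. The Poincar\'e inequality and the chain rule in $BV$ give
\[
\int_B|w-w_B|^2\le C\ell\Big(\int_B|w-w_B||\nabla w|+\delta|D^sw|(B)\Big).
\]
We use the Cauchy--Schwarz inequality where $|\nabla w|\le1$, and the bound $|w-w_B|\le4\delta$ elsewhere. It follows that
\[
\int_B|w-w_B|^2\le C(\ell^2+\ell\delta)\mu_w(B)\le C\ell^2\mu_w(B).
\]
Next take $f\in C_c^1(B)$ with $0\le f\le1$, $\int f\ge c\ell^{n-1}$ and $\|f\|_1\le C/\ell$. By \eqref{zw},
\[
|w_B|\int_BfJ_0\le C\int_B|w-w_B|+C_\ell\|\zeta\|_*+C\M .
\]
Summing over the cover and using \eqref{muw}, we find
\[
\int_\Gamma w^2\le C\ell^2\Ex+C_\ell\big(\|\zeta\|_*^2+\M^2\big).
\]
We insert this in \eqref{Mw} and recall that $\M^2\le C\delta^2\M$. Choosing first $\ell$ and then $\delta$ proves \eqref{interp}.

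Finally, take $\eps=c/(C_1+1)$. For small $h$, \eqref{lower} and \eqref{interp} give $\mathcal F_h(F,E)-\mathcal F_h(G,E)\ge\M$, and $\M>0$ unless $|F\Delta G|=0$.
\end{proof}

\section{A single time step: the remainder estimate}

We now show that \eqref{EL} is the implicit Euler method for \eqref{flowr}, up to a remainder of lower order.

\begin{lemma}\label{step}
For every $K$ there are $\eta,C>0$ such that the following holds. Let $\theta',\theta\in\CK_K^{m+\beta}$, and assume that $W=\theta-\theta'$ satisfies $\|W\|_{m-1+\beta}\le\eta$. Put $E=E[\theta']$ and $G=E[\theta]$. Then $\pa G$ is a normal graph over $\pa E$ with $|\psi|\le\|W\|_0$ and $|\nabla_\tau\psi|\le1$. Equation \eqref{EL} is equivalent to
\begin{equation}\label{EL2}
W\cdot\nu[\theta]+h\,\A[\theta]H[\theta]=R_h(\theta',\theta),
\end{equation}
where
\begin{equation}\label{rem}
\|R_h(\theta',\theta)\|_\beta\le C\big(h+\|W\|_\beta\big)\|W\|_{m-1+\beta}.
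\end{equation}
On the set of such pairs, $R_h$ is continuous with respect to uniform convergence.
\end{lemma}

\begin{proof}
Let $s=d_E\circ\theta$ and $p=\pi_{\pa E}\circ\theta$. Then
\[
s=W\cdot\int_0^1\nabla d_E(\theta'+\tau W)\,d\tau,\qquad p=\theta-s\,\nabla d_E\circ\theta .
\]
Since $\nabla d_E$ is bounded in $C^{m-1+\beta}$ near $\pa E$, we get
\begin{equation}\label{sp}
\|s\|_\gamma+\|p-\theta\|_\gamma\le C\|W\|_\gamma\qquad\text{for }0\le\gamma\le m-1+\beta .
\end{equation}
For small $\eta$ the map $p$ is $C^1$-close to $\theta'$, so it is a diffeomorphism of $\Sigma$ onto $\pa E$. Thus $\pa G$ is the graph of $\psi=s\circ p^{-1}$, and $\Psi\circ p=\theta$.

Composing \eqref{EL} with $p$ turns it into
\[
\hat\xi+h\,\A[p]H[\theta]=0,\qquad \hat\xi:=\int_0^s\det\big(I+\tau\,\nabla^2d_E\circ p\big)\,d\tau .
\]
This is \eqref{EL2} with
\[
R_h=\big(W\cdot\nu[\theta]-\hat\xi\,\big)+h\big(\A[\theta]-\A[p]\big)H[\theta].
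\]
By Lemma \ref{op} and \eqref{sp}, the second term has $C^\beta$ norm at most $Ch\|W\|_{m-1+\beta}$. For the first, Taylor's formula and the $C^\beta$ bound on $\nabla^2d_E$ give
\[
\|\hat\xi-s\|_\beta+\|s-W\cdot\nu[\theta']\|_\beta\le C\|W\|_\beta^2,\qquad
\|\nu[\theta]-\nu[\theta']\|_\beta\le C\|W\|_{1+\beta}.
\]
This proves \eqref{rem}.

If a sequence of admissible pairs converges uniformly, then it converges in $C^{m+\beta'}$ for $\beta'<\beta$. So do the signed distances near $\pa E$, and the maps $p$ converge in $C^{m-1+\beta'}$. The continuity of $R_h$ follows from Lemma \ref{op} with the exponent $\beta'$.
\end{proof}

\section{The iteration procedure}

In this section $X$ is any path of embeddings satisfying \eqref{path}. Its defect and its modulus of continuity are
\begin{gather}
g_t:=\dot X_t\cdot\nu[X_t]+\A[X_t]H[X_t],\notag\\
\omega(h):=h+\sup_{|t-s|\le h}\big(\|X_t-X_s\|_{m+\beta}+\|\dot X_t-\dot X_s\|_\beta\big).\label{omega}
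\end{gather}
We fix a smooth unit vector field $N_t(x)$ on $[0,T]\times\Sigma$ with $b_t:=N_t\cdot\nu[X_t]\ge1/2$. Constants may depend on $X$, $N$ and $T$. We write $X_k,N_k,\dots$ for the values at time $t_k$.

\subsection{The linear problem}
Let $k_0h\le T$. For a sequence $u=(u_k)_{k=0}^{k_0}$ in $C^{m+\beta}(\Sigma)$ with $u_0=0$, we set
\[
Du_k:=\frac{u_k-u_{k-1}}h,\qquad
\Nm(u):=\max_{1\le k\le k_0}e^{-\mu t_k}\big(\|u_k\|_{m+\beta}+\|Du_k\|_\beta\big).
\]
If $0<\mu h\le1$, summing a geometric series and interpolating gives
\begin{equation}\label{gain}
\|u_k\|_\beta\le\frac2\mu e^{\mu t_k}\Nm(u),\qquad
\|u_k\|_{m-1+\beta}\le C\mu^{-1/m}e^{\mu t_k}\Nm(u),
\end{equation}
with $C$ independent of $\mu$. The leading part of the linearized flow is governed by
\[
L_tv:=-b_t^{-1}\A[X_t]\big(b_t\,a[X_t]:\nabla^2v\big).
\]
The following maximal regularity estimate is proved in Appendix \ref{appA}.

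\begin{proposition}\label{lin}
There are $C_0,\mu_0,h_1>0$ such that, for $h\le h_1$ and $f_1,\dots,f_{k_0}\in C^\beta$, the problem
\[
Du_k+L_ku_k=f_k,\qquad u_0=0,
\]
has a unique solution in $C^{m+\beta}$. For $\mu_0\le\mu\le1/h$ it satisfies $\Nm(u)\le C_0\max_ke^{-\mu t_k}\|f_k\|_\beta$.
\end{proposition}

\subsection{The nonlinear problem}
We look for the discrete flow in the form $E[\theta_k]$, with
\[
\theta_k=X_k+u_kN_k,\qquad W_k=\theta_k-\theta_{k-1}.
\]
Whenever Lemma \ref{step} applies, we define
\[
f_k(u):=Du_k+L_ku_k-\frac1{b_k}\Big(\frac{W_k}h\cdot\nu[\theta_k]+\A[\theta_k]H[\theta_k]-\frac{R_h(\theta_{k-1},\theta_k)}h\Big).
\]
The Euler--Lagrange equation at step $k$ is then $Du_k+L_ku_k=f_k(u)$.

\begin{lemma}\label{nonlin}
For every $A>0$ there are $K_A,C_A,\eta_A>0$ with the following property. Suppose that, for $1\le k\le k_0$,
\begin{equation}\label{adm}
\|u_k\|_{m+\beta}+\|Du_k\|_\beta\le A,\qquad
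\eps_k:=\omega(h)+\|u_k\|_{m-1+\beta}+\|u_{k-1}\|_{m-1+\beta}\le\eta_A .
\end{equation}
Then Lemma \ref{step} applies to $\theta_{k-1},\theta_k$ with $K=K_A$, and
\[
\|W_k\|_\beta\le C_Ah,\qquad \|f_k(u)+g_k/b_k\|_\beta\le C_A\,\eps_k .
\]
\end{lemma}

\begin{proof}
We write $O(\eps_k)$ for a term whose norm is at most $C_A\eps_k$. By compactness, all the $X_t$ lie in one class $\CK_K^{m+\beta}$. Hence $\theta_k\in\CK_{K_A}^{m+\beta}$ if $\eta_A$ is small. We have $W_k=O(\eps_k)$ in $C^{m-1+\beta}$, and
\[
\frac{W_k}h=\frac{X_k-X_{k-1}}h+Du_k\,N_k+u_{k-1}\frac{N_k-N_{k-1}}h=\dot X_k+Du_k\,N_k+O(\eps_k)\quad\text{in }C^\beta .
\]
Thus $\|W_k\|_\beta\le C_Ah$, and $R_h/h=O(\eps_k)$ in $C^\beta$ by \eqref{rem}.

The differences $\nu[\theta_k]-\nu[X_k]$ and $a[\theta_k]-a[X_k]$ are $O(\eps_k)$ in $C^{r+\beta}$, because $r+1=m-1$. Using \eqref{H}, we deduce
\begin{align*}
h^{-1}W_k\cdot\nu[\theta_k]&=\dot X_k\cdot\nu[X_k]+b_kDu_k+O(\eps_k)&&\text{in }C^\beta,\\
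H[\theta_k]&=H[X_k]-b_k\,a[X_k]:\nabla^2u_k+O(\eps_k)&&\text{in }C^{r+\beta}.
\end{align*}
By Lemma \ref{op}, $\A[\theta_k]H[\theta_k]=\A[X_k]H[X_k]+b_kL_ku_k+O(\eps_k)$ in $C^\beta$. We conclude by inserting these expansions in the definition of $f_k$.
\end{proof}

\begin{lemma}\label{fix}
Let $A,\Lambda>0$, $h\le h_1$, $\mu_0\le\mu\le1/h$ and $\mathcal S=\{u:\Nm(u)\le\Lambda\}$. Suppose that every $u\in\mathcal S$ satisfies \eqref{adm} and
\begin{equation}\label{self}
C_0\max_ke^{-\mu t_k}\|f_k(u)\|_\beta\le\Lambda .
\end{equation}
Then some $u\in\mathcal S$ solves the Euler--Lagrange equations for $1\le k\le k_0$. If moreover $\delta\le\delta_0(K_A)$ and $h\le\min\{h_0(K_A),\delta/C_A\}$, then the sets $E[\theta_k]$, $k\le k_0$, form the unique approximate constrained flat flow starting from $E[X_0]$.
\end{lemma}

\begin{proof}
The set $\mathcal S$ is convex, and compact for uniform convergence. Let $\mathcal Tu$ solve the linear problem with right-hand side $f(u)$. By Proposition \ref{lin} and \eqref{self}, $\mathcal T$ maps $\mathcal S$ into itself. If $u^i\to u$ in $\mathcal S$, then $f(u^i)\to f(u)$ uniformly, by Lemmas \ref{op} and \ref{step}. Every limit point of $\mathcal Tu^i$ thus solves the linear problem with right-hand side $f(u)$, and so equals $\mathcal Tu$. Hence $\mathcal T$ is continuous, and Schauder's theorem provides a fixed point. The last assertion follows from Proposition \ref{min} by induction on $k$.
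\end{proof}

\section{Proof of the main theorem}

\subsection{Convergence on the whole interval of existence}

\begin{theorem}\label{main}
Let $n\ge2$ and $r\in\{0,1,2\}$, and let $E_t=E[X_t]$ be a classical solution of \eqref{flowr} of class $C^{m+\beta}$ on $[0,T]$. There are $\hat\delta,C>0$ such that, for every $\delta\in(0,\hat\delta]$ and all sufficiently small $h$, the approximate constrained flat flow starting from $E_0$ exists and is unique on $[0,T]$. It has the form $E_t^{h,\delta}=E[\theta_t^h]$, where $\theta^h_t$ does not depend on $\delta$, and
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\|\theta^h_t-X_t\|_{m+\beta}\le C\,\omega(h)\longrightarrow0\qquad\text{as }h\to0,
\end{equation}
with $\omega$ as in \eqref{omega}. If $X$ is smooth on $[0,T]\times\Sigma$, the error is $O(h)$ in $C^j$ for every $j$.
\end{theorem}

\begin{proof}
Here $g=0$. We apply Lemma \ref{fix} with $k_0=\lfloor T/h\rfloor$, $A=1$ and $\Lambda=2C_0C_A\,\omega(h)$. By \eqref{gain}, every $u\in\mathcal S$ satisfies
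\[
\eps_k\le e^{\mu t_k}\big(\omega(h)+C\mu^{-1/m}\Lambda\big)\le2e^{\mu t_k}\omega(h),
\]
once $\mu\ge\mu_0$ has been fixed large enough, independently of $h$. For small $h$ we have $\mu h\le1$, $e^{\mu T}\Lambda\le1$ and $2e^{\mu T}\omega(h)\le\eta_A$. Then \eqref{adm} holds, and Lemma \ref{nonlin} gives \eqref{self}.

The resulting sequence satisfies $\|u_k\|_{m+\beta}\le e^{\mu T}\Lambda$. Setting $\theta_t^h=\theta_k$ for $t\in[t_k,t_{k+1})$, we obtain \eqref{rate}. If $X$ is smooth, then $\beta$ is arbitrary and $\omega(h)\le Ch$.
\end{proof}

In particular, classical solutions are unique. As in \cite{KLP}, the scheme also constructs them.

\begin{theorem}\label{exist}
Let $E_0$ be a bounded open set of class $C^{m+\beta}$. For some $T_0>0$, equation \eqref{flowr} has a classical solution on $[0,T_0]$ starting from $E_0$, which is of class $C^{m+\beta'}$ for every noninteger $\beta'\in(0,\beta)$.
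\end{theorem}

\begin{proof}
Write $E_0=E[X_0]$, with $\Sigma$ smooth and $X_0\in C^{m+\beta}$. We use the constant path $X_t\equiv X_0$ on $[0,1]$, with $N$ independent of $t$. Take
\[
\Lambda=C_0\big(\|g/b\|_\beta+1\big),\qquad A=3\Lambda,\qquad k_0=\lfloor1/(\mu h)\rfloor .
\]
Then $e^{\mu t_k}\le3$, and $\eps_k\le h+C\mu^{-1/m}A$ on $\mathcal S$. For large $\mu$ and small $h$ this is less than $\min\{\eta_A,1/C_A\}$, so Lemma \ref{fix} applies.

Let $T_0=1/(2\mu)$. The piecewise affine interpolants of the $u_k$ are bounded in $C^{m+\beta}$ and uniformly Lipschitz with values in $C^\beta$. A subsequence therefore converges in $C([0,T_0];C^{m+\beta'})$ for every $\beta'<\beta$. By interpolation, $\|W_k\|_{m-1+\beta}\le Ch^{1/m}$. Hence \eqref{EL2} and \eqref{rem} give
\[
Du_k=-\frac{\A[\theta_k]H[\theta_k]}{N\cdot\nu[\theta_k]}+O(h^{1/m})\quad\text{in }C^\beta .
\]
By Lemma \ref{op}, the right-hand side converges in $C^{\beta'}$, uniformly in time. If $u$ is the limit of the interpolants, then $X_0+uN$ is the required solution.
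\end{proof}

\subsection{Optimality}
In the next two statements $r=0$ and $\varphi$ is the Euclidean norm. The first shows that the order $h$ cannot be improved, even at the times $t_k$.

\begin{proposition}\label{sharp}
Let $E_0\subset\R^n$ be the union of two balls with disjoint closures and radii $R_1>R_2$. For small $T$, $\delta$ and $h$,
\[
\operatorname{dist}_{\Ha}(\pa E^{h,\delta}_{t_k},\pa E_{t_k})\ge c\,t_k\,h\qquad\text{for }t_k\le T .
\]
\end{proposition}

\begin{proof}
Parametrize the pairs of balls with the same centers and the same total volume by $v=R_1^n/n$. Put
\[
M(v)=(R_1^{1-n}+R_2^{1-n})^{-1},\qquad Q(v)=(n-1)(R_2^{-1}-R_1^{-1}).
\]
Then $M,Q,Q'>0$ and $M'<0$. For such sets, \eqref{flow} becomes $\dot v=MQ$, and \eqref{EL} becomes
\[
v_k=v_{k-1}+hM(v_{k-1})Q(v_k).
\]
By Proposition \ref{min}, the solution $v_k=v_{k-1}+O(h)$ of this equation gives the minimizer. Starting from the same value, one step of the scheme exceeds the exact solution by
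\[
\tfrac12h^2MQ\,(MQ'-M'Q)+O(h^3)\ge ch^2 .
\]
By induction, $z_k=v_k-v(t_k)$ satisfies $z_k\ge(1-Ch)z_{k-1}+ch^2\ge0$. Hence $z_k\ge c\,t_kh$.
\end{proof}

It was observed in \cite{CFJK} that, in the flat torus and without localization, both a strip and its complement minimize the Cahn--Taylor functional of the strip. In the following planar example the localization cannot be replaced by any selection of minimizers.

\begin{proposition}\label{counter}
There are a smooth stationary solution $E_0\subset\R^2$ of \eqref{flow} and a set $F\in\mathcal B_1(E_0)$ with $\dd_0(F;E_0)=0$ and $P(F)<P(E_0)$. Consequently, for $1\le\delta\le\infty$, no sequence of approximate flat flows $E_t^{h,\delta}$ converges in $L^1$ to the classical solution at any time $t>0$.
\end{proposition}

\begin{proof}
Tile the plane by regular hexagons of inradius $1$, and take a rhombus of $j\times j$ cells. Let $E_0$ be the union of the discs of radius $R=\sqrt{8/9}$ concentric with these cells. In each cell, $\pi_{\pa E_0}$ is the radial projection onto the circle of that cell.

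In a cell we use polar coordinates $(s,\vartheta)$, with $|\vartheta|\le\pi/6$ measured from the normal to the nearest side. We obtain $F$ by replacing the disc, in each of the $(j-2)^2$ inner cells, with
\[
\{\varrho(\vartheta)<s\le\sec\vartheta\},\qquad \varrho(\vartheta)^2=\sec^2\vartheta-R^2=\tan^2\vartheta+\tfrac19 .
\]
On each ray, $F$ and $E_0$ have the same measure $s\,ds$. Thus $\dd_0(F;E_0)=0$, and clearly $F\in\mathcal B_1(E_0)$. Substituting $z=\tan\vartheta$, we compute
\[
\frac6\pi\int_0^{\pi/6}(\varrho^2+\varrho'^2)\,d\vartheta
=\frac{2\sqrt3}\pi-\frac89+\frac6\pi\int_0^{1/\sqrt3}\frac{z^2(1+z^2)}{z^2+1/9}\,dz
=\frac{4\sqrt3}\pi-\frac{40}{27}<\frac34<R^2 .
\]
By the Cauchy--Schwarz inequality, the curve $s=\varrho(\vartheta)$ is strictly shorter than the circle it replaces. A side shared by two inner cells carries no perimeter. Hence $P(F)\le P(E_0)-c(j-2)^2+Cj<P(E_0)$ for large $j$.

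Since $\dd_0(E;E)=0$, no step of the scheme increases the perimeter. So $P(E_t^{h,\delta})\le P(F)$ for all $t\ge h$, and the last assertion follows from lower semicontinuity.
\end{proof}

\section{Hausdorff estimates and the scheme without localization}

In this section $r=0$, $\gamma\in(1,3)\setminus\{2\}$ and $\gamma_*=\min\{\gamma,2\}$. We write $\lambda(t)=\fint_{\pa E_t}\kappa^\varphi_{E_t}$.

\begin{definition}\label{rough}
A family $\{E_t\}_{t\in[0,T]}$ is a \emph{$C^\gamma$-solution} of \eqref{flow} if it is a smooth solution for $t\in(0,T]$ and, for $t$ in some interval $[0,T_0]$,
\[
\pa E_t=\{\Upsilon(x,u(t,x)):x\in\Sigma\},\qquad |u|\le\tfrac12,\qquad\sup_t\|u(t)\|_\gamma<\infty,
\]
where $\Upsilon:\Sigma\times[-1,1]\to\R^n$ is a smooth embedding and $u$ is continuous.
\end{definition}

By interior parabolic regularity, a classical solution of class $C^{2+\beta}$ with $\beta<1$ is a $C^{2+\beta}$-solution. For $1<\gamma<2$, every bounded open set of class $C^\gamma$ is the initial datum of a $C^\gamma$-solution; see Lemma \ref{roughexist}.

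An \emph{Almgren--Taylor--Wang flow} $E^h_t$ starts from $E_0$ and is constant on each $[t_k,t_{k+1})$. The set $E^h_{t_k}$ minimizes $\mathcal G_h(\cdot,E^h_{t_{k-1}})$ among all sets of finite perimeter, either with the volume constraint or with the penalty described after \eqref{atw}.

\begin{theorem}\label{haus}
Let $n\ge2$, and let $\{E_t\}_{t\in[0,T]}$ be a $C^\gamma$-solution of \eqref{flow}. For all small $h$ and all $t\in[0,T]$, the estimate
\begin{equation}\label{hausrate}
\operatorname{dist}_{\Ha}(\pa E^h_t,\pa E_t)\le\|d_{E_t^h}-d_{E_t}\|_{L^\infty(\R^n)}\le Ch^{\gamma_*/2}
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(i)] $E_t^h$ is any Almgren--Taylor--Wang flow starting from $E_0$.
\item[(ii)] The solution is classical of class $C^\gamma$ with $\gamma>2$, and $E^h_t=E_t^{h,\delta}$ is the flow in Theorem \ref{main}.
\end{enumerate}
\end{theorem}

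By \eqref{ubc} and Lemma \ref{smooth}, the set $E_t$ satisfies both ball conditions with radius $4\rho(t)$, where $\rho(t)=c\,t^{1-\gamma_*/2}$. Fix $\zeta\in C_c^\infty((-2,2);[0,1])$ with $\zeta=1$ on $[-1,1]$. We write $d_k=d_{E_{t_k}}$ and, for $k\ge1$,
\[
\rho_k=\rho(t_k),\qquad Z_k=\zeta(d_k/\rho_k)\nabla\varphi(\nabla d_k),\qquad \Lambda_k=\int_{t_{k-1}}^{t_k}\lambda\,dt .
\]

\begin{lemma}\label{trunc}
For small $h$ there are positive numbers $\eta_k\le1/2$ and $\tau_k$, with $\sum_k\eta_k\le C$ and $\sum_k\tau_k\le Ch^{\gamma_*/2}$, such that for $0<t_k\le T$
\begin{equation}\label{cons}
|d_{k-1}+h\Div Z_k-\Lambda_k-d_k|\le\eta_k|d_k|+\tau_k\quad\text{in }\R^n .
\end{equation}
\end{lemma}

\begin{proof}
We take $\eta_k=Ch\rho_k^{-2}$, $\tau_1=Ch^{\gamma_*/2}$, and $\tau_k=Ch^2t_k^{\gamma/2-2}$ for $k\ge2$. These numbers have the stated properties, because $\gamma>1$ and $\gamma\ne2$.

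We have $|V_t|+|\lambda(t)|\le C/\rho(t)$, and the signed distance changes at a rate at most $\|V_t\|_0$. Therefore
\begin{equation}\label{crude}
|d_{E_s}-d_k|+|\Lambda_k|+h|\Div Z_k|\le Ch/\rho_k\le Ch^{\gamma_*/2}\qquad\text{for }s\in[t_{k-1},t_k].
\end{equation}
This proves \eqref{cons} for $k=1$, and for all $k$ at the points where $|d_k|\ge\rho_k$.

Now let $k\ge2$ and $|d_k(x)|\le\rho_k$. By \eqref{crude}, $|d_{E_s}(x)|\le2\rho(s)$ for $s\in[t_{k-1},t_k]$. Put $\pi_s=\pi_{\pa E_s}$ and $\mathsf k(s)=\kappa^\varphi_{E_s}(\pi_s(x))$. Then
\[
\pa_sd_{E_s}(x)=\mathsf k(s)-\lambda(s),\qquad |\Div Z_k(x)-\mathsf k(t_k)|\le C\rho_k^{-2}|d_k(x)|,
\]
where the second relation follows from $\nabla^2d_k=B(I+d_kB)^{-1}$, with $B=B_{E_{t_k}}\circ\pi_{t_k}$. It remains to prove $|\mathsf k'(s)|\le Cs^{\gamma/2-2}$, and only small $s$ need be considered.

Let $X_s=\Upsilon(\cdot,u(s,\cdot))$ and $U_j=1+\|u(s)\|_j$. Interpolation gives $U_2U_3\le CU_4$ and $U_3^2\le CU_2U_4$, and we know that $\rho U_2\le C$. The graph equation \eqref{graph} gives $\|\pa_su\|_j\le CU_{j+2}$ for $j\le2$. Hence $|\pa_sH[X_s]|\le CU_4$ and $|\nabla H[X_s]|\le CU_3$. Differentiating $\pi_s=\mathrm{id}-d_{E_s}\nabla d_{E_s}$ gives $|\pa_s\pi_s(x)|\le C(U_2+\rho U_3)$, and the same bound follows for the speed of $X_s^{-1}(\pi_s(x))$. Thus
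\[
|\mathsf k'(s)|\le C\big(U_4+U_3(U_2+\rho U_3)\big)\le CU_4\le Cs^{\gamma/2-2},
\]
by Lemma \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haus}]
Write $E^h_k=E^h_{t_k}$. We shall find numbers $b_k\le0\le a_k$, with $a_0=b_0=0$ and $\ell_k:=a_k-b_k\le Ch^{\gamma_*/2}$, such that
\begin{equation}\label{trap}
d_k-a_k\le d_{E_k^h}\le d_k-b_k\quad\text{in }\R^n .
\end{equation}
This gives \eqref{hausrate}, since $d_{E_t}$ changes by at most $Ch^{\gamma_*/2}$ in time $h$.

Fix $k\ge1$ and let $D_a=\{d_k<a\}$. For $|a|\le\rho_k$, the signed distance of $D_a$ is $d_k-a$. So \eqref{trap} follows from $D_{b_k}\subset E_k^h\subset D_{a_k}$, provided $|a_k|,|b_k|\le\rho_k$. Assume \eqref{trap} at step $k-1$, and put
\[
\Theta=d_{E^h_{k-1}}+h\Div Z_k .
\]
By Lemma \ref{trunc},
\begin{equation}\label{theta}
\begin{aligned}
\Theta-\Lambda_k&\ge(1-\eta_k)d_k-\tau_k-a_{k-1}&&\text{where }d_k\ge0,\\
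\Theta-\Lambda_k&\le(1-\eta_k)d_k+\tau_k-b_{k-1}&&\text{where }d_k\le0 .
\end{aligned}
\end{equation}

\noindent\textit{Step 1: Cutting and filling.}
We have $Z_k\cdot v\le\varphi(v)$ for all $v$. Hence $P_\varphi(F)\ge\int_F\Div Z_k$ for every $F$, with equality for $F=D_a$ when $|a|\le\rho_k$. We combine this with
\[
P_\varphi(F\cap D_a)+P_\varphi(F\cup D_a)\le P_\varphi(F)+P_\varphi(D_a).
\]
For $\mathcal G=h\,\mathcal G_h(\cdot,E^h_{k-1})$ and $|a|,|b|\le\rho_k$, we obtain
\begin{equation}\label{cut}
\mathcal G(F\cap D_a)\le\mathcal G(F)-\int_{F\setminus D_a}\Theta,\qquad
\mathcal G(F\cup D_b)\le\mathcal G(F)+\int_{D_b\setminus F}\Theta .
\end{equation}

\noindent\textit{Step 2: Case (i) with the volume constraint.}
Define $\ell_k$ by $(1-\eta_k)\ell_k=\ell_{k-1}+3\tau_k$. By Lemma \ref{trunc}, $\ell_k\le Ch^{\gamma_*/2}$, which is less than $\rho_k$ for small $h$.

Let $F=E_k^h$. Since $|F|=|D_0|$, the continuous function $a\mapsto|F\setminus D_a|-|D_{a-\ell_k}\setminus F|$ is nonnegative at $0$ and nonpositive at $\ell_k$. Let $a_k\in[0,\ell_k]$ be a zero. Put $b_k=a_k-\ell_k$ and
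\[
v=|F\setminus D_{a_k}|=|D_{b_k}\setminus F| .
\]
The set $F'=(F\cap D_{a_k})\cup D_{b_k}$ has the same volume as $F$. In \eqref{cut} and \eqref{theta} the terms with $\Lambda_k$ cancel, and we get
\[
0\le\mathcal G(F')-\mathcal G(F)\le v\big(\ell_{k-1}+2\tau_k-(1-\eta_k)\ell_k\big)=-v\,\tau_k .
\]
Thus $v=0$, which proves \eqref{trap} at step $k$.

\noindent\textit{Step 3: Case (i) with the penalty.}
It suffices to show that $F=E^h_k$ has volume $|E_0|$, since Step 2 then applies. After multiplication by $h$, the penalty has coefficient $\sqrt h$. Uniformly in $k$, we have
\[
\eps:=\ell_{k-1}+\tau_k+|\Lambda_k|=o(\sqrt h),\qquad \sqrt h=o(\rho_k).
\]
Suppose that $|F|>|E_0|$. Choose $a\in[0,\rho_k]$ with $|F\cap D_a|=|E_0|$ if there is one. Otherwise take $a=\rho_k$, in which case $|F\cap D_a|<|E_0|$. In both cases $v=|F\setminus D_a|>0$, and $\Theta\ge a/2-\eps$ outside $D_a$.

By \eqref{cut}, replacing $F$ with $F\cap D_a$ changes the penalized energy by at most $v(\eps-\sqrt h)$ in the first case, and by at most $v(\eps+\sqrt h-\rho_k/2)$ in the second. Both numbers are negative, a contradiction. The case $|F|<|E_0|$ is symmetric, with the competitors $F\cup D_b$, $b\in[-\rho_k,0]$.

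\noindent\textit{Step 4: Case (ii).}
Now $\rho$ is constant. By Theorem \ref{main} and Lemma \ref{step}, $\pa E_k^h$ is a normal graph over $\pa E_{t_k}$ of height less than $\rho$. Let $a_k=d_k(x)$ and $b_k=d_k(y)$ be the maximum and the minimum of $d_k$ on $\pa E_k^h$. Then $D_{b_k}\subset E_k^h\subset D_{a_k}$, and $b_k\le0\le a_k$ because the volumes agree.

The step from $E_{k-1}^h$ to $E^h_k$ has height $O(h)$ by Lemma \ref{nonlin}, and the curvatures are bounded. So \eqref{EL} says that $d_{E^h_{k-1}}+h\kappa^\varphi_{E^h_k}$ is constant on $\pa E_k^h$, up to $O(h^2)$. Comparing curvatures at the two contact points gives
\[
\kappa^\varphi_{E_k^h}(x)\ge\Div Z_k(x),\qquad \kappa^\varphi_{E_k^h}(y)\le\Div Z_k(y).
\]
Therefore $\Theta(x)-\Theta(y)\le Ch^2$. By \eqref{theta}, $(1-\eta_k)\ell_k\le\ell_{k-1}+2\tau_k+Ch^2$, and Lemma \ref{trunc} yields $\ell_k\le Ch$.
\end{proof}

\appendix
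\section{The linear estimate}\label{appA}

\begin{proof}[Proof of Proposition \ref{lin}]
In Steps 1--3 we allow $u_0\ne0$.

\noindent\textit{Step 1: Constant coefficients.}
On $\R^{n-1}$ let $\mathfrak a(\xi)=c_r|\xi|^ra^{ij}\xi_i\xi_j$, where $(a^{ij})$ is positive definite, $c_0=c_2=1$ and $c_1=2$. Let $L^0$ be the Fourier multiplier with this symbol. We claim that compactly supported functions $v_j\in C^{m+\beta}$ with $Dv_j+L^0v_j=f_j$ satisfy
\begin{equation}\label{const}
\|v_k\|_{m+\beta}\le C\big(\|v_0\|_{m+\beta}+\max_{j\le k}\|f_j\|_\beta+\|v_k\|_0\big).
\end{equation}
Let $\Delta_l$, $l\ge1$, be the Littlewood--Paley projections onto frequencies $|\xi|\sim2^l$. For noninteger $\gamma>0$ we have $\|v\|_\gamma\simeq\|v\|_0+\sup_{l\ge1}2^{l\gamma}\|\Delta_lv\|_0$.

Put $z=h2^{lm}$, and choose $c>0$ with $\mathfrak a\ge2c$ on $\{1/4\le|\xi|\le4\}$. On this annulus, for all $i\ge0$ and $j\ge1$,
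\[
\big|\nabla_\xi^i(1+z\mathfrak a)^{-j}\big|\le C_i\Big(1+\frac{jz}{1+z}\Big)^i(1+2cz)^{-j}\le C_i(1+cz)^{-j}.
\]
The last step uses $\frac{1+cz}{1+2cz}\le\exp\big(-c'\frac z{1+z}\big)$. After rescaling, these inequalities bound the $L^1$ norm of the convolution kernel. Thus $\mathcal R=(1+hL^0)^{-1}$ satisfies $\|\mathcal R^j\Delta_lf\|_0\le C(1+cz)^{-j}\|\Delta_lf\|_0$. Now \eqref{const} follows from
\[
\Delta_lv_k=\mathcal R^k\Delta_lv_0+h\sum_{j=1}^k\mathcal R^j\Delta_lf_{k+1-j},\qquad h\sum_{j\ge1}(1+cz)^{-j}=\frac{2^{-lm}}c .
\]

\noindent\textit{Step 2: Freezing the coefficients.}
Fix $t$ and $x_0\in\Sigma$. Take smooth coordinates centered at $x_0$ in which the vectors $\pa_iX_t(x_0)$ are orthonormal, and define $L^0$ using $a^{ij}[X_t](x_0)$. For small $\ell$, let $\chi$ be a cutoff supported in $B_\ell$ and equal to $1$ on $B_{\ell/2}$. We claim that, uniformly in $t$ and $x_0$,
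\begin{equation}\label{freezeA}
\|\chi\A[X_t]g-c_r(-\Delta)^{r/2}(\chi g)\|_\beta\le C\ell\|g\|_{r+\beta}+C_\ell\|g\|_0,
\end{equation}
with $C$ independent of $\ell$. For $r=0$ the difference is $\chi$ times an average of $g$. For $r=2$ the claim follows from \eqref{tame}, since the metric is $I+O(\ell)$ on $B_\ell$.

For $r=1$ we use the coordinates $(x,s)\mapsto X_t(x)+s\,\nu[X_t](x_0)$. In each half-space, near the origin, the harmonic extension $U$ of $g$ solves $\Div(M\nabla U)=0$, where $M\in C^{2+\beta}$ and $M(0)=I$. Extend $\chi$ to a cutoff in the ball of radius $\ell$ of $\R^n$. Then $\Delta(\chi U)=\Div Y+Y_0$, with
\[
Y=\chi(I-M)\nabla U+U(I+M)\nabla\chi,\qquad Y_0=-U\Div(M\nabla\chi).
\]
By \eqref{tame} and the bounds for $U$ in the proof of Lemma \ref{op},
\[
\|Y\|_\beta+\|Y_0\|_\beta\le C\ell\|g\|_{1+\beta}+C_\ell\|g\|_0 .
\]
Let $U^0$ be the Poisson extension of $\chi g$. The Schauder estimate for the Dirichlet problem in a half-space gives the same bound for $\|\chi U-U^0\|_{1+\beta}$ on either side. The jump of the normal derivative of $U^0$ is $2(-\Delta)^{1/2}(\chi g)$. The Euclidean normal derivative differs from $\pa_s$ by a vector field vanishing at the origin, so \eqref{freezeA} follows from \eqref{tame}.

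We apply \eqref{freezeA} to $g=-b_t\,a[X_t]:\nabla^2v$, and use \eqref{tame} to replace $b_t^{\pm1}$ and $a[X_t]$ by their values at $x_0$. Since $(-\Delta)^{r/2}:C^{r+\beta}\to C^\beta$ is bounded, and the terms of lower order can be interpolated, we get
\begin{equation}\label{freezeL}
\|\chi L_tv-L^0(\chi v)\|_\beta\le C\ell\|v\|_{m+\beta}+C_\ell\|v\|_0 .
\end{equation}

\noindent\textit{Step 3: A fixed time.}
Let $Du_j+L_tu_j=f_j$, with $t$ fixed. We apply \eqref{const} to $\chi u_j$ and use \eqref{freezeL}. Treating separately pairs of points at distance less or greater than $\ell/4$, and interpolating, we also have
\[
\|v\|_{m+\beta}\le C\sup_{x_0}\|\chi v\|_{m+\beta}+C_\ell\|v\|_0 .
\]
For a small fixed $\ell$ we can absorb the term $C\ell\max_{j\le k}\|u_j\|_{m+\beta}$. Hence, uniformly in $t$,
\begin{equation}\label{fixedt}
\max_{j\le k}\|u_j\|_{m+\beta}\le C_2\Big(\|u_0\|_{m+\beta}+\max_{1\le j\le k}\big(\|f_j\|_\beta+\|u_j\|_0\big)\Big).
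\end{equation}

\noindent\textit{Step 4: Conclusion.}
By Lemma \ref{op}, $t\mapsto L_t$ is continuous in the operator norm from $C^{m+\beta}$ to $C^\beta$. Choose $\tau>0$ such that $C_2\|L_t-L_s\|\le1/2$ for $|t-s|\le\tau$, and let $h\le\tau/2$. We apply \eqref{fixedt} on consecutive blocks of $\lfloor\tau/h\rfloor$ steps, absorbing the variation of $L_t$. There are at most $2T/\tau+1$ blocks. Thus every solution of $Du_j+L_ju_j=f_j$ with $u_0=0$ satisfies
\[
\|u_k\|_{m+\beta}+\|Du_k\|_\beta\le C_3\max_{1\le j\le k}\big(\|f_j\|_\beta+\|u_j\|_0\big).
\]
We multiply by $e^{-\mu t_k}$ and use \eqref{gain}. This gives the required estimate, with $C_0=2C_3$ and $\mu_0=4C_3$.

It remains to prove solvability. The scalar elliptic operator $a[X_t]:\nabla^2$ is Fredholm of index zero from $C^{m+\beta}$ to $C^{r+\beta}$. By Lemma \ref{op}, $L_t$ is Fredholm of index zero, and so is its compact perturbation $h^{-1}+L_t$. If $v$ lies in the kernel, then \eqref{fixedt} with $k=1$ and $u_0=0$ gives $h^{-1}\|v\|_\beta=\|L_tv\|_\beta\le C\|v\|_0$. So $h^{-1}+L_t$ is invertible for small $h$.
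\end{proof}

\section{The flow near the initial time}\label{appB}

In the coordinates of Definition \ref{rough}, equation \eqref{flow} reads
\begin{equation}\label{graph}
\pa_tu=a:\nabla^2u+c_1+\lambda(t)c_2,\qquad |\lambda(t)|\le C(1+\|u(t)\|_2).
\end{equation}
Here $a,c_1,c_2$ are smooth functions of $(x,u,\nabla u)$, and $a$ is positive definite. We use the Schauder estimate for coefficients that are H\"older continuous in space only \cite{Br,Lo}, in the following form. Let $0<\alpha<1$ and $0<s_2-s_1\le1$. Let $a$ be uniformly elliptic on $[s_1,s_2]\times\Sigma$, with $\sup_t\|a(t)\|_\alpha\le K$. Then every smooth $v$ with $v(s_1)=0$ satisfies
\begin{equation}\label{schauder}
\sup_t\|v\|_{2+\alpha}\le C\sup_t\|\pa_tv-a:\nabla^2v\|_\alpha,
\end{equation}
where $C$ depends only on $\Sigma$, $\alpha$, $K$ and the ellipticity constant.

\begin{lemma}\label{smooth}
Let $u$ be as in Definition \ref{rough}, with $T_0\le1$ and $\sup_t\|u(t)\|_\gamma\le K$. Then
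\[
\|u(t)\|_s\le C(K,\gamma,\Upsilon)\,t^{-(s-\gamma)/2}\qquad\text{for }\gamma\le s\le\gamma+4 .
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the fractional part of $\gamma$. For $i\in\{1,2\}$ put $s=\gamma+2(i-1)$. Let $v$ be a derivative of $u$ of order at most $\lfloor s\rfloor$ along smooth vector fields. Differentiating \eqref{graph} and using \eqref{tame}, we get
\[
\|\pa_tv-a:\nabla^2v\|_\alpha\le C(1+\|u\|_2)(1+\|u\|_{s+1})\le\eps\|u\|_{s+2}+C_\eps .
\]
For the last step we interpolate between $C^{\gamma'}$, with $\gamma'=\min\{\gamma,3/2\}$, and $C^{s+2}$. The total power of $\|u\|_{s+2}$ is $(s+3-2\gamma')/(s+2-\gamma')$, which is less than $1$.

We apply \eqref{schauder} to $(t-s_1)^iv$ with $s_1>0$, absorb the term with $\eps$, and let $s_1\to0$. This gives
\[
\sup_tt^i\|u\|_{s+2}\le C\big(1+\sup_tt^{i-1}\|u\|_s\big).
\]
Taking $i=1$ and then $i=2$, we obtain $\|u(t)\|_{\gamma+4}\le Ct^{-2}$. The lemma follows by interpolation.
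\end{proof}

The last lemma is an anisotropic version of the short-time existence theorem in \cite{ES}.

\begin{lemma}\label{roughexist}
Let $1<\gamma<2$. Every bounded open set of class $C^\gamma$ is the initial datum of a $C^\gamma$-solution of \eqref{flow} on some interval $[0,T]$.
\end{lemma}

\begin{proof}
Write the boundary as a graph of small height in a smooth collar $\Upsilon$, and mollify the height function. By Lemma \ref{smooth} and compactness, it suffices to consider smooth data with $|u_0|\le1/4$ and $\|u_0\|_\gamma\le K$, and to control the existence time and the $C^\gamma$ norm in terms of $K$.

Define $\gamma'\in(1,\gamma)$ by $(2-\gamma')^2=2-\gamma$, and let $\alpha=\gamma'-1$. Let $[0,t^*)\subset[0,1)$ be the maximal interval on which the classical solution exists as a graph with $\|u(t)-u_0\|_{\gamma'}<1/4$. There Lemma \ref{smooth} applies with the exponent $\gamma'$. In particular, Theorem \ref{exist} restarts the solution at $t^*$. So either $t^*=1$ or $\|u(t^*)-u_0\|_{\gamma'}=1/4$.

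We have $\lambda=\int_\Sigma\tilde a:\nabla^2u+O(1)$, with $\tilde a$ bounded in $C^\alpha$. We mollify $\tilde a$ at scale $\ell=(1+\|u\|_2)^{-1}$ and integrate by parts. This gives
\[
|\lambda(t)|\le C\big(\ell^\alpha\|u\|_2+\ell^{\alpha-1}\big)\le C(1+\|u\|_2)^{2-\gamma'}\le Ct^{\gamma/2-1}.
\]
Fix $t<t^*$, let $\bar u$ be the mollification of $u_0$ at scale $\sqrt t$, and put $v=u-\bar u$. Then $f=\pa_sv-a:\nabla^2v$ satisfies
\[
\|f(s)\|_0\le Cs^{\gamma/2-1}\ \text{ on }(0,t],\qquad \|f(s)\|_\alpha\le Ct^{(\gamma-2-\alpha)/2}\ \text{ on }[t/2,t].
\]
The maximum principle gives $\|v\|_0\le Ct^{\gamma/2}$ on $[0,t]$. We now apply \eqref{schauder} on $[t/2,t]$ to $\varsigma^2v$, where $\varsigma=s-t/2$, and use
\[
\varsigma\|v\|_\alpha\le\eps\varsigma^2\|v\|_{2+\alpha}+C_\eps\varsigma^{1-\alpha/2}\|v\|_0 .
\]
We find $\|v(t)\|_{2+\alpha}\le Ct^{(\gamma-2-\alpha)/2}$. By interpolation, $\|u(t)\|_\gamma\le C(K)$ and $\|u(t)-u_0\|_{\gamma'}\le C(K)t^{(\gamma-\gamma')/2}$. Hence $t^*\ge c(K)$.
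\end{proof}

\end{document}
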